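\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\proj}{proj}
\newcommand{\KW}{\mathsf{KW}}
\newcommand{\XOR}{\mathsf{XOR}}
\newcommand{\Lapx}{\mathsf{L}_{3/4}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Strong Composition of XOR and a Random Function\\ by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Karchmer--Raz--Wigderson (KRW) conjecture predicts that formula depth
adds up under composition. Strong composition is a relaxation in which the
players of the Karchmer--Wigderson game must answer in a row where their
values of the inner function differ. Chukhin, Kulikov, and Mihajlin
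(STACS 2025) showed that, for a nearly balanced function $f$ of $\log m$
variables, protocols for $\KW_{\XOR_m}\circledast\KW_f$ need
$n^{2-o(1)}\cdot\Lapx(f)$ leaves. Here $n=m\log m$, and $\Lapx(f)$ is the
formula size needed to compute $f$ on three quarters of its inputs. For a
random~$f$, this bound is $n^{3-o(1)}$.

We give a short proof of a sharper statement: for every non-constant $f$
of $\log m$ variables, the number of leaves is
$\Omega(m^2\cdot\Lapx(f)/\log m)$.

The proof is Khrapchenko's double counting, with $\Lapx(f)$ leaves assigned
to each edge of the hypercube instead of one. It applies directly to
protocols of any depth and needs no formal complexity measures, graph
pruning, or protocol balancing.
\end{abstract}

\section{Introduction}

No explicit function is known to require de Morgan formulas substantially
deeper than H{\aa}stad's bound of $(3-o(1))\log n$~\cite{Has98,Tal14}.
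Karchmer, Raz, and Wigderson~\cite{KRW95} proposed to go further by
studying the composition $g\diamond f$, which takes a Boolean matrix $X$
with rows $X_1,\dots,X_m$ to $g(f(X_1),\dots,f(X_m))$. Their conjecture
says that the depth of $g\diamond f$ is roughly the depth of $g$ plus the
depth of~$f$. It implies $\mathsf{P}\not\subseteq\mathsf{NC}^1$.

Most work on the conjecture is phrased in terms of communication. In the
game $\KW_f$ of Karchmer and Wigderson~\cite{KW90}, Alice holds
$x\in f^{-1}(1)$, Bob holds $y\in f^{-1}(0)$, and they look for a
coordinate where $x$ and $y$ differ. Protocols for this game correspond to
formulas for $f$ with the same depth and number of leaves.

The conjecture is known when the inner function is
parity~\cite{Has98,DM18}. Another line of work replaces the inner game, the
outer game, or both by the universal
relation~\cite{EIRS01,HW90,GMWW17,MS21}. Recently, Chukhin, Kulikov,
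Mihajlin, and Smal~\cite{CKMS26} obtained a nearly tight bound for an outer
universal relation and a random inner function.

A different relaxation, formalized by Meir~\cite{Meir25}, is the
\emph{strong composition} $\KW_g\circledast\KW_f$. The players hold
matrices $X$ and $Y$ as in $\KW_{g\diamond f}$, but an answer $(i,j)$ is
accepted only if both $X_{i,j}\ne Y_{i,j}$ and $f(X_i)\neq f(Y_i)$. Meir's
lower bound is effective for hard outer functions. Chukhin, Kulikov, and
Mihajlin~\cite{CKM25} treated an easy one, the parity function $\XOR_m$.
Let $\Lapx(f)$ be the least size of a formula that equals $f$ on at least
three quarters of the inputs. Call $f$ \emph{$0.49$-balanced} if it takes
each value on at least $49\%$ of the inputs.

\begin{theorem}[\cite{CKM25}]\label{thm:ckm}
Let $f\colon\{0,1\}^{\log m}\to\{0,1\}$ be $0.49$-balanced and let
$n=m\log m$. Then protocols for $\KW_{\XOR_m}\circledast\KW_f$ require
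$n^{2-o(1)}\cdot\Lapx(f)$ leaves.
\end{theorem}

\subsection{Our Result}

We give a simpler proof of Theorem~\ref{thm:ckm}. It also reduces the loss
to a single logarithm, so that for a random inner function it yields the
following.

\begin{corollary}\label{cor:random}
Let $f\colon\{0,1\}^{\log m}\to\{0,1\}$ be uniformly random and let
$n=m\log m$. With probability $1-o(1)$, protocols for
$\KW_{\XOR_m}\circledast\KW_f$ require
$\Omega\bigl(m^3/(\log m\log\log m)\bigr)=n^{3-o(1)}$ leaves.
\end{corollary}

The general bound holds for inner functions of any bias and any number of
variables.

\begin{theorem}\label{thm:main}
Let $f\colon\{0,1\}^k\to\{0,1\}$ be non-constant. If a protocol with $M$
leaves solves $\KW_{\XOR_m}\circledast\KW_f$, then
\begin{equation}\label{eq:main}
  M\,(10\log M+2)\;\ge\; m^2\cdot\Lapx(f).
\end{equation}
In particular, if $k=\log m$ and $n=m\log m$, then
\begin{equation}\label{eq:special}
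  M\;\ge\;\frac{m^2\cdot\Lapx(f)}{40\log m+2}
  \;=\;\Omega\!\left(\frac{n^2\cdot\Lapx(f)}{\log^3 n}\right).
\end{equation}
\end{theorem}

A $0.49$-balanced function is non-constant, so \eqref{eq:special} implies
Theorem~\ref{thm:ckm}.

The only earlier proof of Theorem~\ref{thm:ckm} that we know is the
original one. It first handles protocols of logarithmic depth. It carries a
subgraph of the hypercube down the protocol, prunes its edges and vertices
after every step, and controls the resulting loss in Khrapchenko's measure.
When one of the two average degrees becomes polylogarithmic, a second
measure takes over. Finally, the depth assumption is removed by carrying
the Bonet--Buss balancing theorem~\cite{BB94} over to protocols for strong
composition. We replace these steps by one union bound and one application
of the Cauchy--Schwarz inequality.

Several ingredients are borrowed. From~\cite{CKM25} we take the blocks and
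their dense and sparse projections, together with two observations: a large
subset of a block has few sparse projections, and an edge with two dense
projections still costs $\Lapx(f)$ leaves. Both are proved below, in
Lemmas~\ref{lem:rep} and~\ref{lem:dense}. Tracking the rows about which a
protocol has revealed much goes back to~\cite{EIRS01}, and discarding small
rectangles by a union bound is standard. Counting hypercube edges with
Cauchy--Schwarz is Khrapchenko's method~\cite{Khr71}, in the protocol form
of~\cite{KW90}. What is new is to fix one matrix per block in advance, to
assign many leaves to each edge, and to bound the overlaps between these
sets of leaves (Lemma~\ref{lem:cross}).

\section{Notation, Known Facts, and Technical Lemmas}

We write $[m]=\{1,\dots,m\}$. Logarithms are binary unless a base is shown.

\subsection{Boolean Functions}

For $f\colon\{0,1\}^k\to\{0,1\}$ and a matrix $X\in\{0,1\}^{m\times k}$
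with rows $X_1,\dots,X_m$, put $f(X)=(f(X_1),\dots,f(X_m))$. For a set
$\cX$ of such matrices, put $\proj_i\cX=\{X_i : X\in\cX\}$. A matrix is
determined by its rows, so $|\cX|\le\prod_{i=1}^m|\proj_i\cX|$.

\subsection{Boolean Formulas}

A \emph{formula} is a binary tree with $\land$ and $\lor$ gates and with
literals at the leaves. Its \emph{size} is the number of leaves. By de
Morgan's laws, a formula can be negated without changing its size. The
next lemma is the usual counting bound, and only
Corollary~\ref{cor:random} uses it.

\begin{lemma}\label{lem:random}
With probability $1-o(1)$ as $k\to\infty$, a uniformly random
$f\colon\{0,1\}^k\to\{0,1\}$ is non-constant and satisfies
$\Lapx(f)>2^k/(8\log(16k))$.
\end{lemma}

\begin{proof}
There are at most $4^{l-1}2^{l-1}(2k)^l=(16k)^l/8$ formulas of size~$l$.
Hence there are at most $(16k)^r=2^{2^k/8}$ formulas of size at most
$r=2^k/(8\log(16k))$. By Hoeffding's inequality, a fixed formula equals $f$
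on at least three quarters of the inputs with probability at most
$e^{-2^k/8}$. The failure probability is therefore at most
$(2/e)^{2^k/8}+2^{1-2^k}$, where the last term accounts for the two
constant functions.
\end{proof}

\subsection{Karchmer--Wigderson Games}

A \emph{protocol} is a rooted binary tree with answers at its leaves. Each
internal node belongs to Alice or to Bob, and its owner selects a child as
a function of their own input. For a node $v$, let $\cX_v$ be the set of
Alice's inputs consistent with all her moves on the path from the root
to~$v$. Define $\cY_v$ for Bob in the same way. The protocol visits $v$ on
input $(X,Y)$ exactly when $X\in\cX_v$ and $Y\in\cY_v$. These sets can only
shrink along a path, and a move of one player does not change the other
player's set.

We use the standard translation of protocols into formulas.

\begin{lemma}[Karchmer and Wigderson~\cite{KW90}]\label{lem:kw}
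Let $U,W\subseteq\{0,1\}^k$ be nonempty. Suppose that, on every
$(x,y)\in U\times W$, a protocol outputs an index $j$ with $x_j\ne y_j$,
and that these inputs reach at most $r$ of its leaves. Then some formula of
size at most $r$ equals $1$ on $U$ and $0$ on~$W$.
\end{lemma}

(Delete the nodes that are never visited and contract the nodes left with
one child. Then write $\lor$ at Alice's nodes, $\land$ at Bob's nodes, and
the separating literal at each leaf.)

Let $A$ and $B$ be the sets of vectors in $\{0,1\}^m$ of odd and even
weight, respectively. In $\KW_{\XOR_m}\circledast\KW_f$, Alice holds a
matrix $X$ with $f(X)\in A$ and Bob holds a matrix $Y$ with $f(Y)\in B$.
They must output $(i,j)$ with $X_{i,j}\ne Y_{i,j}$ and $f(X_i)\ne f(Y_i)$.
We call $i$ the \emph{row} of a leaf labeled $(i,j)$.

\section{Proof of the Main Result}

We first derive the corollary from the theorem.

\begin{proof}[Proof of Corollary~\ref{cor:random}]
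By Lemma~\ref{lem:random}, with probability $1-o(1)$ the function $f$ is
non-constant and $\Lapx(f)=\Omega(m/\log\log m)$. Now
apply~\eqref{eq:special}.
\end{proof}

\subsection{Proof Overview}

An \emph{edge} is a pair $(a,b)\in A\times B$ that differs in exactly one
coordinate, called its \emph{direction}. An edge is determined by its
direction and either of its endpoints.

Khrapchenko's bound for $\KW_{\XOR_m}$ can be proved as follows. Assign to
each edge the leaf that it reaches. If two edges $(a,b)$ and $(a',b')$ get
the same leaf, then the crossed pair $(a,b')$ also reaches this leaf. The
leaf names the direction of both edges, so $(a,b')$ determines them. Thus
at most $|A||B|$ pairs of edges collide, and Cauchy--Schwarz gives $m^2$
leaves.

For the strong composition, we represent each vector by a typical matrix
and assign $\Lapx(f)$ leaves to each edge. These leaves lie below the last
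node at which neither player has ruled out many values of the relevant row.
If two edges share a leaf, then one of their two crossed pairs still
narrows their direction down to $O(\log M)$ candidates. The same count then
gains a factor of $\Lapx(f)$ and loses a factor of $O(\log M)$.

\subsection{Proof}

Fix a non-constant $f\colon\{0,1\}^k\to\{0,1\}$ and a protocol with $M$
leaves that solves $\KW_{\XOR_m}\circledast\KW_f$. Put
\[
  s=\Lapx(f),\qquad t=\log_{4/3}M,\qquad N=|A|=|B|=2^{m-1}.
\]
The \emph{block} of $a\in\{0,1\}^m$ is the nonempty product set
\[
  \cB(a)=\{X : f(X)=a\}=f^{-1}(a_1)\times\dots\times f^{-1}(a_m).
\]
For a node $v$, let $\cB_v(a)=\cB(a)\cap\cX_v$ if $a\in A$, and let
$\cB_v(a)=\cB(a)\cap\cY_v$ if $a\in B$. Row $i$ is \emph{dense for $a$
at~$v$} if
\[
  |\proj_i\cB_v(a)|\ge\tfrac34\,|f^{-1}(a_i)|,
\]
and \emph{sparse} otherwise. All rows are dense at the root, and a row that
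is sparse for $a$ at $v$ stays sparse for $a$ at all descendants of~$v$.

\begin{lemma}\label{lem:rep}
Every block $\cB(a)$ contains a matrix $Z^a$ such that, at every leaf
$\lambda$ with $Z^a\in\cB_\lambda(a)$, at most $t$ rows are sparse for~$a$.
\end{lemma}

\begin{proof}
If more than $t$ rows are sparse for $a$ at a leaf $\lambda$, then
\[
  |\cB_\lambda(a)|\le\prod_{i=1}^m|\proj_i\cB_\lambda(a)|
  <(3/4)^t\,|\cB(a)|=|\cB(a)|/M.
\]
There are at most $M$ such leaves, so their sets $\cB_\lambda(a)$ do not
cover $\cB(a)$. Let $Z^a$ be any uncovered matrix.
\end{proof}

Fix these matrices. For any $(a,b)\in A\times B$, the \emph{run} of $(a,b)$
is the root-to-leaf path taken on input $(Z^a,Z^b)$. Let
$I(a,b)\subseteq[m]$ consist of the row of the leaf where this run ends,
together with all rows that are sparse for $a$ or for $b$ at that leaf. By
Lemma~\ref{lem:rep},
\begin{equation}\label{eq:list}
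  |I(a,b)|\le 2t+1.
\end{equation}

The next lemma is the only place where we need the composition to be
strong.

\begin{lemma}\label{lem:dense}
Let $(a,b)$ be an edge of direction~$i$. If row $i$ is dense for both $a$
and $b$ at a node~$v$, then the subtree rooted at $v$ has at least $s$
leaves with row~$i$.
\end{lemma}

\begin{proof}
Let $U=\proj_i\cB_v(a)$ and $W=\proj_i\cB_v(b)$. By density, these sets are
nonempty and contain at least three quarters of $f^{-1}(a_i)$ and
$f^{-1}(b_i)$, respectively. As $a_i\ne b_i$, we get
$|U\cup W|\ge\frac34\cdot 2^k$.

Given $x\in U$, Alice picks $X\in\cB_v(a)$ with $X_i=x$. Given $y\in W$,
Bob picks $Y\in\cB_v(b)$ with $Y_i=y$. They follow the protocol on $(X,Y)$
starting from~$v$. Since $f(X)=a$ and $f(Y)=b$ differ only in
coordinate~$i$, they reach a leaf labeled $(i,j)$ with $x_j\ne y_j$.

So if the subtree has $r$ leaves with row $i$, then Lemma~\ref{lem:kw}
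gives a formula of size at most $r$ that equals $1$ on $U$ and $0$ on~$W$.
This formula or its negation equals $f$ on $U\cup W$. Hence $r\ge s$.
\end{proof}

For an edge $e=(a,b)$ of direction $i$, let $v_e$ be the last node on the
run of $(a,b)$ at which row $i$ is dense for both $a$ and~$b$. It exists
because the root has this property. Using Lemma~\ref{lem:dense}, choose a
set $S_e$ of exactly $s$ leaves with row $i$ in the subtree rooted
at~$v_e$.

\begin{lemma}\label{lem:cross}
Let $e=(a,b)$ and $e'=(a',b')$ be edges, possibly equal, with
$S_e\cap S_{e'}\ne\varnothing$. Then they have the same direction~$i$, and
$i\in I(a,b')$ or $i\in I(a',b)$.
\end{lemma}

\begin{proof}
Take $\lambda\in S_e\cap S_{e'}$. Both directions equal the row $i$
of~$\lambda$, and both $v_e$ and $v_{e'}$ lie on the path from the root
to~$\lambda$. The claim is symmetric in $e$ and $e'$, so assume that
$v=v_e$ is an ancestor of $v_{e'}$ or equals it. Then the runs of $(a,b)$
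and $(a',b')$ both visit~$v$. That is, $Z^a,Z^{a'}\in\cX_v$ and
$Z^b,Z^{b'}\in\cY_v$, so the runs of $(a,b')$ and $(a',b)$ visit $v$ as
well.

If $v$ is a leaf, then $v=\lambda$ has row $i$, and so $i\in I(a,b')$.

If $v$ belongs to Alice, let $w$ be the child that she selects on~$Z^a$.
The runs of $(a,b)$ and $(a,b')$ both continue to~$w$. By the choice
of~$v_e$, row $i$ is sparse at $w$ for $a$ or for~$b$. It is still dense
for $b$, because $\cB_w(b)=\cB_v(b)$. So it is sparse for $a$ at $w$, and
therefore also at the end of the run of $(a,b')$. Thus $i\in I(a,b')$.

If $v$ belongs to Bob, the same argument with the players exchanged gives
$i\in I(a',b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Lemma~\ref{lem:cross}, each of the triples $(a,b',i)$ and $(a',b,i)$
determines the ordered pair $(e,e')$. So, by~\eqref{eq:list}, at most
$2(2t+1)N^2$ ordered pairs of edges have $S_e\cap S_{e'}\ne\varnothing$.

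For a leaf $\lambda$, let $d_\lambda$ be the number of edges $e$ with
$\lambda\in S_e$. There are $mN$ edges and each $S_e$ has $s$ elements, so
\[
  \sum_\lambda d_\lambda=smN,
  \qquad
  \sum_\lambda d_\lambda^2=\sum_{e,e'}|S_e\cap S_{e'}|\le s\,(4t+2)N^2.
\]
By Cauchy--Schwarz, $(smN)^2\le M\cdot s\,(4t+2)N^2$, that is,
\[
  m^2s\le M(4t+2).
\]
Since $\log(4/3)>2/5$, we have $4t\le10\log M$, and \eqref{eq:main}
follows.

Finally, let $k=\log m$. The disjunctive normal form of $f$ shows that
$s\le k2^k\le m^2$. If $M>m^4$, then $M>m^2s$ and \eqref{eq:special} holds.
Otherwise $\log M\le4\log m$, and \eqref{eq:special} follows
from~\eqref{eq:main}.
\end{proof}

\end{document}
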